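\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{pp}{Proposition}[section]
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\tM}{\tilde M}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Rigidity by continuation of isometries]{Rigidity of Analytic Lorentzian Manifolds by Continuation of Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the rigidity theorems of Yi and Zhang, which determine a real-analytic Lorentzian manifold from (i) the time separation function in a layer around a compact set, (ii) the time separation function on a timelike boundary, or (iii) the interior or the complete scattering relation near the light cone. In each case we find a germ of the required isometry and continue it along geodesics. The proofs also give more. In (i) no assumption on cut points is needed and the dimension may be two. In (iii) the non-conjugacy condition is not needed.
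\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a Lorentzian manifold of signature $(-,+,\dots,+)$. We ask whether measurements made outside a region, or on its boundary, determine the region up to isometry when everything is real-analytic. There are two kinds of measurements.

The first is defined on a \emph{spacetime}, that is, when $M$ is connected and time-oriented. The \emph{time separation} $d(x,y)$ is the supremum of the lengths of the piecewise smooth future causal curves in $M$ from $x$ to $y$, and is $0$ if there are none. We write $x\ll y$, or $x\in I^-(y)$, if a future timelike curve joins $x$ to $y$. A spacetime, with or without timelike boundary, is \emph{globally hyperbolic} if it has no closed causal curves and its causal diamonds $J^+(x)\cap J^-(y)$ are compact. It has \emph{no lightlike cut points} if $x\ll y$ never holds for two points of one lightlike geodesic.

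For the second, let $M$ be analytic with timelike boundary, and let $\tM$ be an analytic extension across $\partial M$. We call $M$ \emph{null non-trapping} if every lightlike geodesic through a point of $M$ reaches $\tM\setminus M$ in both directions. Follow the geodesic of an inward pointing vector $\xi$ at $\partial M$. The \emph{interior scattering relation} $S^{in}(\xi)$ is its velocity when it first returns to $\partial M$. The \emph{complete scattering relation} $S(\xi)$ is its velocity when it leaves $M$. Leaving $M$ is an open condition, so on a null non-trapping manifold both are defined near the light cone.

Let $\nu$ be the outward unit normal, and put $\sff(v,v)=g(\nabla_v\nu,v)$ for $v\in T\partial M$. We call $v$ \emph{strictly convex} if $\sff(v,v)>0$ and \emph{strictly concave} if $\sff(v,v)<0$. The differential $(\varphi_0)_*$ of a diffeomorphism $\varphi_0:\partial M_1\to\partial M_2$ is extended to all vectors based on the boundary by $(\varphi_0)_*\nu_1=\nu_2$.

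\subsection{Main results}
We prove the four main theorems of Yi and Zhang \cite{YZ25}, three of them under weaker hypotheses. We begin with exterior data.

\begin{thm}\label{thm:ext}
For $j=1,2$, let $(N_j,g_j)$ be an analytic globally hyperbolic spacetime without boundary, of dimension $n\ge2$, with time separation $d_j$. Let $K_j\subset N_j$ be compact, let $\Omega_j$ be an open neighborhood of $K_j$, and put $E_j=\Omega_j\setminus K_j$. Let $\varphi_0:E_1\to E_2$ be a diffeomorphism with
\[
d_1(x,y)=d_2(\varphi_0(x),\varphi_0(y)),\qquad x,y\in E_1,
\]
which extends continuously to $E_1\cup\partial K_1$ with $\varphi_0(\partial K_1)=\partial K_2$. Then $\varphi_0$ extends to an analytic isometry $\Omega_1\to\Omega_2$.
\end{thm}

This contains \cite[Theorem 1.1]{YZ25}, which also assumes that $n\ge3$ and that lightlike geodesics have no cut points in $K_j$. We do not follow geodesics across $K_1$. Instead we take an earliest point where $\varphi_0$ fails to extend, and show that it extends there too. The argument is local at that point, so cut points play no role.

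The next statement is \cite[Theorem 1.2]{YZ25}.

\begin{thm}\label{thm:bdy}
For $j=1,2$, let $(M_j,g_j)$ be an analytic, globally hyperbolic, null non-trapping spacetime with timelike boundary, of dimension $n\ge3$, which has an analytic extension with no lightlike cut points. Let $\varphi_0:\partial M_1\to\partial M_2$ be an analytic diffeomorphism with
\[
d_1(x,y)=d_2(\varphi_0(x),\varphi_0(y)),\qquad x,y\in\partial M_1.
\]
Suppose each component of $\partial M_1$ has a causal tangent vector $v$ such that $v$ and $(\varphi_0)_*v$ are strictly convex. Then $\varphi_0$ extends to an analytic isometry $M_1\to M_2$.
\end{thm}

The last one needs neither a time orientation nor a causality condition.

\begin{thm}\label{thm:sc}
For $j=1,2$, let $(M_j,g_j)$ be an analytic null non-trapping Lorentzian manifold with timelike boundary, of dimension $n\ge3$. Let $\varphi_0:\partial M_1\to\partial M_2$ be an isometry of the boundary metrics. Suppose that one of the two identities
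\[
(\varphi_0)_*\circ S_1^{in}=S_2^{in}\circ(\varphi_0)_*,\qquad
(\varphi_0)_*\circ S_1=S_2\circ(\varphi_0)_*
\]
holds on all inward pointing causal vectors in a neighborhood of the light cone. Then $\varphi_0$ extends to an analytic isometry $M_1\to M_2$.
\end{thm}

This contains \cite[Theorems 1.3 and 1.4]{YZ25}. Those theorems also require, on each boundary component, a tangent geodesic whose initial point is not conjugate to any boundary point on it. We avoid this condition by observing that near a suitable strictly concave direction, the analytic continuation of the scattering relation determines the short geodesics \emph{outside} $M$. These determine the metric just as short interior geodesics do in the convex case.

\subsection{Previous literature}
Vargo \cite{Var09} proved lens rigidity for non-trapping analytic Riemannian manifolds. He used the boundary determination theorem of Stefanov and Uhlmann \cite{SU09}, which is the origin of the non-conjugacy condition. In the analytic Lorentzian setting, Lassas, Oksanen and Yang \cite{LOY16} recover a universal cover from local time measurements, and Stefanov \cite{Ste24} proves local scattering rigidity.

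The closest work is \cite{YZ25}. There the travel time data of all lightlike geodesics, tangential ones included, are reconstructed first. A bijection is then built by Vargo's method, with Fermi coordinates and auxiliary Riemannian distances, and is afterwards shown to be regular and isometric. Our maps are isometries from the start, and we compare travel times only on transversal geodesics. As a result we do not need that reconstruction, the cut locus theory for manifolds with boundary, the conversion between $S^{in}$ and $S$, or the recursive recovery of the boundary jet. No result of \cite{YZ25,Var09,SU09} is assumed.

Several ideas are borrowed, and are proved below in the form we need. Continuation of analytic isometries is classical, see \cite[Chapter VI]{KN63}, and is also the method of \cite{LOY16}. Labeling points by their distances to a known set is the boundary distance representation of \cite{KKL01}. Lemma \ref{lm:generic} is a variant of a transversality lemma in \cite{SU09}. The length comparison in Lemma \ref{lm:jet} goes back to \cite{LSU03}, and a Lorentzian form appears in \cite[Section 5]{YZ25}. Defining a map on directions and showing it constant on fibers, as in Proposition \ref{pp:extend}, is the plan of \cite{Var09,YZ25}. The exchange of interior arcs and the shortcut argument in Section \ref{sec:bdy}, and the use of the first variation in Lemma \ref{lm:time}, adapt ideas from \cite[Sections 4 and 6]{YZ25}. We have not seen the arguments of Proposition \ref{pp:sweep} and Lemma \ref{lm:glance} elsewhere.

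\subsection{Outline}
Section \ref{sec:pre} collects the tools. Theorem \ref{thm:ext} is proved in Section \ref{sec:ext}, using only Sections \ref{sec:facts} and \ref{sec:cont}. Section \ref{sec:extend} gives a criterion for a boundary isometry to extend. We verify it for Theorem \ref{thm:bdy} in Section \ref{sec:bdy} and for Theorem \ref{thm:sc} in Section \ref{sec:sc}.

\section{Preliminaries}\label{sec:pre}

\subsection{Lorentzian geometry}\label{sec:facts}
We use the following standard facts. Unless another source is given, see \cite[Chapters 5, 10, 14]{One83} and \cite{BEE96}.
\begin{itemize}
\item[(F1)] If a future causal curve in a convex open set joins $x$ to $y$, then the geodesic from $x$ to $y$ in that set is future causal and at least as long.
\item[(F2)] In a spacetime without boundary, if a future causal curve from $x$ to $y$ is not a reparametrized lightlike geodesic, then $x\ll y$.
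\item[(F3)] In a globally hyperbolic spacetime without boundary, a positive $d(x,y)$ is finite and attained, and each curve attaining it is a reparametrized timelike geodesic. An inextendible causal geodesic eventually stays out of any compact set, in both directions. There is a smooth function $t$ with $dt>0$ on future causal vectors \cite{BS05}.
\item[(F4)] A globally hyperbolic spacetime is strongly causal: every neighborhood $U$ of a point contains a neighborhood $V$ such that causal curves with end points in $V$ stay in $U$. For timelike boundaries, see \cite[Sections 2 and 3]{AFS21}.
\end{itemize}

Let $c$ be a smooth curve with $\dot c(0)=v$. For small $s>0$, the \emph{short geodesic} from $c(0)$ to $c(s)$ is the one in a fixed convex neighborhood of $c(0)$. When it is parametrized on $[0,s]$, its velocity tends uniformly to $v$ as $s\to0$. Suppose the spacetime is globally hyperbolic. By (F1) and (F4), $d(c(0),c(s))$ is the length of the short geodesic if that is future causal, and is $0$ otherwise. Hence
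\begin{equation}\label{eq:metric}
\lim_{s\downarrow0}\frac{d(c(0),c(s))}{s}=
\begin{cases}\sqrt{-g(v,v)}&\text{if $v$ is future timelike},\\0&\text{otherwise}.\end{cases}
\end{equation}
Both statements remain true when $M$ has a timelike boundary, provided the short geodesics, taken in $\tM$, lie in $M$.

\subsection{Continuation of isometries}\label{sec:cont}
Let $N_1,N_2$ be analytic Lorentzian manifolds without boundary. An isometry between open subsets of them is linear in normal coordinates, hence analytic. A \emph{continuation} along a curve $c:[a,b]\to N_1$ is a family of germs $f_s$ of such isometries at $c(s)$ which, locally in $s$, are germs of a single map. By the identity theorem, any one $f_s$ determines the family. If $c$ is a geodesic, so is its \emph{image} $s\mapsto f_s(c(s))$.

By compactness, a continuation is given by finitely many isometries, each agreeing with the next near a point of $c$. The same isometries define a continuation along every curve uniformly close to $c$. We refer to this as \emph{stability}.

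\begin{lm}\label{lm:cont}
Let $\gamma_j:[a,b]\to N_j$ be geodesics, and let $f$ be a germ of an isometry with $f_*\dot\gamma_1(a)=\dot\gamma_2(a)$. Then $f$ has a continuation along $\gamma_1$, with image $\gamma_2$.
\end{lm}
\begin{proof}
Parallel transport of $f_*$ along the two geodesics gives linear isometries $A_s$ with $A_s\dot\gamma_1(s)=\dot\gamma_2(s)$. Put
\[
F_s=\exp_{\gamma_2(s)}\circ A_s\circ\exp_{\gamma_1(s)}^{-1}.
\]
By compactness there is $\delta>0$ such that each $F_s$ is analytic on a connected open set containing $\gamma_1(s')$ for $|s'-s|\le\delta$. If $F_s^*g_2=g_1$ near $\gamma_1(s)$, then this holds on the whole set. In that case $F_s$ maps $\gamma_1$ to $\gamma_2$ and commutes with parallel transport. Its differential at $\gamma_1(s')$ is then $A_{s'}$, so $F_{s'}=F_s$ near $\gamma_1(s')$. Since $F_a$ represents $f$, finitely many steps of length $\delta$ finish the proof.
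\end{proof}

\subsection{The common collar}\label{sec:collar}
Let $M_1,M_2$ be analytic and null non-trapping with timelike boundary, of dimension $n\ge3$. Identify their boundaries by an analytic diffeomorphism $\varphi_0$, and write $\partial M$ for both. For a small positive continuous function $\epsilon$, the normal exponential maps identify
\[
W=\{(x,r)\in\partial M\times\mathbb R:|r|<\epsilon(x)\}
\]
with a neighborhood of the boundary in each extension, so that $M_j\cap W=\{r\ge0\}$. We take $\tM_j=M_j\cup W$. On $W$ we have $g_j=dr^2+h_j(r)$ with $h_j(r)$ tangential, and $\Hess_jr=-\sff_j$ on $T\partial M$.

Let $\iota$ be the identity of $W$, viewed as a map from part of $\tM_1$ into $\tM_2$. Call a component $C$ of $\partial M$ \emph{matched} if $\iota$ is an isometry on the component of $W$ containing $C$. By analyticity, it suffices that this hold near one point of that component of $W$.

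Write $\Phi_j^s$ for the geodesic flow of $\tM_j$, and $\gamma^j_\xi$ for the geodesic with initial velocity $\xi$. A lightlike geodesic meets $\partial M$ at isolated times, since otherwise analyticity would keep it in $\partial M$ forever. For a lightlike $\xi$ based in $M_j$, let $[a,b]\ni0$ be the largest interval that $\gamma_\xi^j$ maps into $M_j$. We call $\gamma_\xi^j|_{[a,b]}$ the \emph{maximal segment} of $\xi$. The geodesic lies outside $M_j$ just before $a$ and just after $b$.

Suppose now that $\varphi_0$ is an isometry. Then $g_1=g_2$ on the manifold $\partial TM$ of all vectors based on $\partial M$. Let $\partial LM$, $\partial_-LM$ and $G$ consist of its lightlike vectors, those with $dr>0$, and those with $dr=0$, respectively. For inward pointing $\xi$, let $\tau_j(\xi)$ be the time at which $\gamma^j_\xi$ first returns to $\partial M$. Put
\[
\cR=\{\xi\in\partial_-LM:\text{ the first returns of $\gamma^1_\xi$ and $\gamma^2_\xi$ are both transversal}\}.
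\]
By the implicit function theorem, $\cR$ is open in $\partial_-LM$, and near $\cR$ in $\partial TM$ the functions $\tau_j$ are analytic and $S_j(\xi)=S_j^{in}(\xi)=\Phi_j^{\tau_j(\xi)}\xi$. Call a lightlike geodesic of $\tM_j$ \emph{generic} if all its velocities over $\partial M$ lie in $\cR\cup-\cR$.

\begin{lm}\label{lm:generic}
The set $\cR$ is dense in $\partial_-LM$, and the velocities of generic geodesics are dense in the light cone bundle of $\tM_j$.
\end{lm}
\begin{proof}
Since $G$ has codimension two in the light cone bundle, the $\Phi_j$-orbits through $G$ fill a set of measure zero. The flow is transversal to $\partial_-LM$, so by Fubini's theorem this set meets $\partial_-LM$ in measure zero. Hence the complement of $\cR\cup-\cR$ has measure zero in $\partial LM$, and the orbits through it again fill a set of measure zero.
\end{proof}

\section{Exterior time separation function}\label{sec:ext}

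We prove Theorem \ref{thm:ext}. By \eqref{eq:metric}, $\varphi_0$ preserves future timelike vectors and their lengths. A quadratic form is determined by its values on an open cone, so $\varphi_0$ is an isometry preserving time orientation. We first describe the only possible extension, and then show that it exists everywhere.

\subsection{Setup}

\begin{lm}\label{lm:sep}
Let $O$ be an open subset of a globally hyperbolic spacetime without boundary. If $d(\cdot,y)$ and $d(\cdot,y')$ agree on $O$ and do not vanish identically there, then $y=y'$.
\end{lm}
\begin{proof}
Take $x\in O$ with $\ell=d(x,y)>0$, and a unit speed maximizing geodesic $\gamma$ from $x$ to $y$. For small $\epsilon>0$ the point $z=\gamma(\epsilon)$ lies in $O$, so $d(z,y')=\ell-\epsilon$. Thus $\gamma|_{[0,\epsilon]}$ followed by a maximizer from $z$ to $y'$ has length $\ell=d(x,y')$. By (F3) this curve is an unbroken geodesic, so $y'=\gamma(\ell)=y$.
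\end{proof}

Every point of $\Omega_j$ is the end of a future timelike curve in $\Omega_j$ starting in $E_j$, because past timelike geodesics leave $K_j$. For $y\in\Omega_1$ and $y'\in\Omega_2$, set $\varphi(y)=y'$ whenever
\begin{equation}\label{eq:def}
d_1(x,y)=d_2(\varphi_0(x),y')\qquad\text{for all }x\in E_1.
\end{equation}
By Lemma \ref{lm:sep}, this defines an injective map $\varphi$ on a subset of $\Omega_1$. It extends $\varphi_0$. Being injective, it can send points of $K_1$ only into $K_2$.

\subsection{Analytic isometry}

\begin{pp}\label{pp:sweep}
Near every point of $\Omega_1$, the map $\varphi$ is defined and is an isometry preserving time orientation.
\end{pp}
\begin{proof}
The points where this fails form a closed subset of $K_1$. Suppose it is not empty, and let $p$ minimize on it the function $t$ of (F3). We may assume $t(p)=0$. The assertion then holds on $\Omega_1\cap\{t<0\}$.

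\emph{Step 1: an isometry at $p$.}
Let $\gamma:[-1,0]\to\Omega_1$ be a future timelike geodesic ending at $p$. Then $\varphi\circ\gamma$ is a future timelike geodesic on $[-1,0)$, and it accumulates at some $q\in K_2$ as $s\uparrow0$. This is clear if $\gamma(s)\in K_1$ for a sequence $s\uparrow0$. Otherwise $p\in\partial K_1$, and we take $q=\varphi_0(p)$. By (F3), the geodesic extends to $s=0$ with end point $q$.

Lemma \ref{lm:cont} continues $\varphi$ along $\gamma$ to an isometry $f$ near $p$, with $f(p)=q$. Take as its domain a small ball $B\subset\Omega_1$ about $p$, in a chart having $t$ as a coordinate, with $f(B)\subset\Omega_2$. The half ball is connected, so
\begin{equation}\label{eq:half}
f=\varphi\quad\text{on }B\cap\{t<0\}.
\end{equation}
In particular $f$ preserves time orientation. By strong causality at $p$ and $q$, we may shrink $B$ so that
\begin{equation}\label{eq:loc}
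d_1(z,y)=d_2(f(z),f(y)),\qquad z,y\in B.
\end{equation}

\emph{Step 2: a neighborhood entered only from below.}
For $p'\gg p$ and $\delta>0$, put
\[
U=I^-(p')\cap\{t>-\delta\},\qquad U^-=U\cap\{t<0\}.
\]
Near $p$, the coordinate speed of a causal curve is at most a constant times $|dt/ds|$. Hence the neighborhoods $U$ shrink to $p$ as $p'\to p$ and $\delta\to0$. Pick a point of the nonempty open set $E_1\cap I^-(p)$ that $\varphi_0$ does not send to $q$. Taking $U$ and a neighborhood $O\subset E_1$ of that point small enough, we arrange that $\overline U$ is a compact subset of $B$ and
\begin{equation}\label{eq:O}
O\cap U=\emptyset,\qquad\varphi_0(O)\cap f(U)=\emptyset,\qquad d_1>0\text{ on }O\times U.
\end{equation}
A past timelike curve starting in $U$ stays in $I^-(p')$. So if it leaves $U$, it does so at $t=-\delta$, and it lies in $U^-$ just before. Since $f$ is an isometry near $\overline U$, the same is true of $f(U)$ and $f(U^-)$.

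\emph{Step 3: $f=\varphi$ on $U$.}
We must show that
\begin{equation}\label{eq:goal}
d_1(x,y)=d_2(\varphi_0(x),f(y)),\qquad x\in E_1,\ y\in U.
\end{equation}
Suppose first that $x\notin U$ and $\varphi_0(x)\notin f(U)$. By Step 2, a timelike maximizer from $x$ to $y$ passes through $U^-$. Together with the reverse triangle inequality, this gives
\[
d_1(x,y)=\sup\{d_1(x,z)+d_1(z,y):z\in U^-,\text{ both terms positive}\},
\]
where $\sup\emptyset=0$. The same formula computes $d_2(\varphi_0(x),f(y))$ through the points $f(z)$, $z\in U^-$. The two formulas agree term by term, by \eqref{eq:def}, \eqref{eq:half} and \eqref{eq:loc}. This proves \eqref{eq:goal} for such $x$, and in particular for $x\in O$.

In the remaining case, some $u\in U$ satisfies $u=x$ or $f(u)=\varphi_0(x)$. For all $w\in O$, the first case and the hypothesis give
\[
d_1(w,u)=d_2(\varphi_0(w),f(u))>0,\qquad d_1(w,x)=d_2(\varphi_0(w),\varphi_0(x)).
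\]
By Lemma \ref{lm:sep}, each of the equalities $u=x$ and $f(u)=\varphi_0(x)$ therefore implies the other. So both hold, and \eqref{eq:goal} follows from \eqref{eq:loc}.

Thus $\varphi=f$ near $p$, contrary to the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By Proposition \ref{pp:sweep}, $\varphi:\Omega_1\to\Omega_2$ is an injective analytic local isometry. Its image $E_2\cup\varphi(K_1)$ is open, and contains $\varphi(\partial K_1)=\partial K_2$. The image is also closed in $\Omega_2$, being the union of the relatively closed set $E_2\cup\partial K_2$ and the compact set $\varphi(K_1)$. Every component of $\Omega_2$ meets $E_2$, so $\varphi$ is onto.
\end{proof}

\section{Extension from the boundary}\label{sec:extend}

From now on we use the notation of Section \ref{sec:collar}. We first give a test for a boundary component to be matched, and then extend $\iota$ to the interior.

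\subsection{Determination of jet}

\begin{lm}\label{lm:jet}
Let $C$ be a component of $\partial M$, and let $\mathcal O\subset TC$ be a nonempty open set of vectors $v$ that are timelike for both metrics and satisfy $\sff_1(v,v)\,\sff_2(v,v)>0$. Suppose each $v\in\mathcal O$ is the initial velocity of a curve $c$ in $C$ such that, for small $s>0$, the short geodesics of $g_1$ and $g_2$ from $c(0)$ to $c(s)$ have equal lengths. Then $C$ is matched.
\end{lm}
\begin{proof}
If not, then $g_1-g_2=r^kQ$ near $C$, with $k\ge0$ and an analytic tensor $Q$ that does not vanish identically on $TC$. By analyticity, $Q(v,v)\ne0$ for some $v\in\mathcal O$. Let $\sigma_1,\sigma_2:[0,s]\to W$ be the corresponding short geodesics, with $s$ small. The function $r\circ\sigma_j$ vanishes at both ends, and its second derivative is close to $-\sff_j(v,v)$. So it has a strict sign on $(0,s)$, the same for $j=1,2$. The same is then true of $(g_1-g_2)(\dot\sigma_j,\dot\sigma_j)$. Exchanging the indices if necessary, let this last sign be positive. With $L_j$ denoting $g_j$-length, (F1) gives
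\[
L_1(\sigma_1)<L_2(\sigma_1)\le L_2(\sigma_2),
\]
a contradiction.
\end{proof}

\subsection{Construction of the isometry}

\begin{pp}\label{pp:extend}
Suppose that $\varphi_0$ is an isometry and that
\begin{itemize}
\item[(a)] for each $\xi\in\cR$, the geodesics $\gamma^1_\xi$ and $\gamma^2_\xi$ first return to $\partial M$ at the same time and at the same point;
\item[(b)] each component of $M_1$ has a matched boundary component.
\end{itemize}
Then $\varphi_0$ extends to an analytic isometry $M_1\to M_2$.
\end{pp}
\begin{proof}
In Steps 1 and 2, $(f_s)$ is a continuation along a lightlike geodesic segment $\gamma$ of $\tM_1$, with values in $\tM_2$.

\emph{Step 1: if $\gamma$ is generic and $f_s=\iota$ at one point of $\gamma$ outside $M_1$, then this holds at all such points.}
Along an exterior arc, end points included, the equality $f_s=\iota$ persists by analyticity. As $\gamma$ may be reversed, it remains to cross a segment $\gamma^1_\xi|_{[0,\tau]}$ with $\xi\in\cR$, $\tau=\tau_1(\xi)$ and $f_0=\iota$. For $\xi'\in\cR$ near $\xi$, stability gives a continuation along $\gamma^1_{\xi'}$ from $\iota$ to $f_\tau$, with image $\gamma^2_{\xi'}$. By (a), $f_\tau$ fixes the return point of $\gamma^1_{\xi'}$. These points fill a neighborhood of $\gamma^1_\xi(\tau)$ in $\partial M$, because every vector of $\partial LM$ near $\dot\gamma^1_\xi(\tau)$ flows back to such a $\xi'$. So $f_\tau$ fixes the boundary, and there it sends $\partial_r$ to $\pm\partial_r$. The sign is $+$, since both geodesics arrive transversally from $r>0$. Hence $f_\tau$ fixes the normal geodesics, that is, $f_\tau=\iota$.

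\emph{Step 2: for any $\gamma$, if $\gamma(s)\in\partial M$ and $\gamma(s')\notin M_1$, then $f_s=\iota$ if and only if $f_{s'}=\iota$.}
By Lemma \ref{lm:generic}, we can perturb $\gamma$ to a generic geodesic that is outside $M_1$ at time $s$, and still so at time $s'$. Apply stability and Step 1. By the identity theorem, whether $f_s$ or $f_{s'}$ equals $\iota$ is unchanged by a small move of the base point.

\emph{Step 3: continuation along maximal segments.}
Let $\xi\in\partial LM$ be based on a matched component, and let $b_j\ge0$ be the final time of its maximal segment in $M_j$. Suppose $b_1\le b_2$. For small $\epsilon>0$, Lemma \ref{lm:cont} continues $\iota$ along $\gamma^1_\xi|_{[0,b_1+\epsilon]}$. Step 2 gives $f_{b_1+\epsilon}=\iota$, so $\gamma^2_\xi(b_1+\epsilon)\notin M_2$, and therefore $b_1=b_2$. The case $b_2\le b_1$ is symmetric, so $b_1=b_2$ always. Step 2 also gives $f_s=\iota$ whenever $\gamma_\xi^1(s)\in\partial M$. The same applies to $-\xi$.

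Consequently, if a maximal segment in $M_1$ meets a matched component, it carries a continuation that equals $\iota$ at all of its boundary points and has image in $M_2$. In particular, it meets only matched components.

\emph{Step 4: independence of the direction.}
Let $LM_1$ be the light cone bundle of $M_1$. Since $n\ge3$, its fibers are connected once $\eta$ and $-\eta$ are identified. When $\eta\in LM_1$ is perturbed, every boundary point of the new maximal segment is close, in position and in time, to a boundary point of the old one. So the vectors whose segments meet only matched components form an open set, and so do those whose segments meet only unmatched ones. By Step 3 these sets partition $LM_1$, and both are invariant under $\eta\mapsto-\eta$. By (b) and connectedness, the second set is empty.

For $\eta\in LM_1$ based at $p$, let $f_\eta$ be the germ at $p$ given by Step 3. Then $f_{-\eta}=f_\eta$. Prolong this continuation by $\iota$ slightly beyond both ends of the segment. For $\eta'$ near $\eta$, stability gives a continuation along the maximal segment of $\eta'$ that equals $\iota$ at its boundary points. Hence $f_{\eta'}$ and $f_\eta$ are germs of the same map. It follows that $f_\eta$ depends only on $p$, and that $\varphi(p)=f_\eta(p)$ defines an analytic local isometry $M_1\to M_2$ equal to $\iota$ near $\partial M$.

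All boundary components are now matched, so the same construction gives $\psi:M_2\to M_1$. The analytic maps $\psi\circ\varphi$ and $\varphi\circ\psi$ are the identity near $\partial M$, and hence everywhere.
\end{proof}

\section{Boundary rigidity}\label{sec:bdy}

\begin{proof}[Proof of Theorem \ref{thm:bdy}]
Choose $W$ inside the given extensions, so that $\tM_1$ and $\tM_2$ have no lightlike cut points. We verify the hypotheses of Proposition \ref{pp:extend}.

\emph{Step 1: the collar.}
On each component $C$ of $\partial M$, perturbing the given vector or its negative yields a nonempty open set $\mathcal O\subset TC$ of vectors that are future timelike for $g_1$ and strictly convex for both metrics. Let $c$ be a curve in $C$ with $\dot c(0)\in\mathcal O$. Along the short $g_j$-geodesic from $c(0)$ to $c(s)$ we have $\ddot r<0$, so it lies in $M_j$. By \eqref{eq:metric}, $\dot c(0)$ is future timelike for $g_2$ as well. The two short geodesics then have the same length $d_1(c(0),c(s))=d_2(c(0),c(s))$. By Lemma \ref{lm:jet}, $\iota$ is an isometry on all of $W$, and it preserves time orientation. In particular $\varphi_0$ is an isometry and (b) holds.

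\emph{Step 2: for $x,y\in\{r\le0\}$, if $x\ll y$ in $\tM_2$ then $x\ll y$ in $\tM_1$.}
Take a future timelike curve from $x$ to $y$ in $\tM_2$. By compactness, only finitely many of its excursions into the interior of $M_2$ leave $W$. Each of these joins two boundary points with $d_1=d_2>0$, so it can be replaced by a future causal curve of positive length in $M_1$. The result is a future causal curve of positive length in $\tM_1$, and (F2) applies.

\emph{Step 3: the return points agree.}
Let $\xi\in\cR$ be based at $x$. Reversing both time orientations if necessary, we assume that $\xi$ is future pointing. Let $y$ be the return point of $\gamma^1_\xi$; then $y\ne x$ by causality. Take a future timelike curve $c:[0,1]\to\partial M$ with $c(0)=y$. For $s>0$ we have $d_2(x,c(s))=d_1(x,c(s))>0$, so $c(s)$ lies in the diamond $J^+(x)\cap J^-(c(1))$ of $M_2$. The diamond is compact, so it contains $y$. Thus a future causal curve $\mu$ in $M_2$ joins $x$ to $y$.

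Precede $\mu$ by the short exterior arc of $\gamma_\xi^1$ from $x^-=\gamma^1_\xi(-\epsilon)$ to $x$, which is also an arc of $\gamma^2_\xi$. The relation $x^-\ll y$ fails in $\tM_1$, and by Step 2 it fails in $\tM_2$. By (F2) the combined curve is a reparametrized geodesic, so $\mu$ follows $\gamma^2_\xi$. This geodesic leaves $M_2$ at its first return, so its return point is $y$.

\emph{Step 4: the return times agree.}
If not, we may assume by symmetry that $\tau_1(\xi)<\tau_2(\xi)$. Lemma \ref{lm:cont} continues $\iota$ along $\gamma^1_\xi$ to an isometry $f$ near $y$, with $f(y)=z:=\gamma^2_\xi(\tau_1(\xi))$. Since $n\ge3$, we can tilt the velocity of $\gamma^1_\xi$ at $y$ to a nearby lightlike vector at $y$ that is not parallel to it. The tilted vector flows back to some $\xi'\in\cR$ near $\xi$. By stability, $\gamma^2_{\xi'}$ passes through $z$ at time $\tau_1(\xi')$, in a direction different from that of $\gamma^2_\xi$. By Step 3, it reaches $y$ at the later time $\tau_2(\xi')$.

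Following $\gamma^2_\xi$ from $x$ to $z$ and then $\gamma^2_{\xi'}$ to $y$ gives a causal curve with a corner. By (F2), $x\ll y$ in $\tM_2$. This is impossible, since both points lie on $\gamma^2_\xi$. Hence (a) holds.
\end{proof}

\section{Scattering rigidity}\label{sec:sc}

Assume the hypotheses of Theorem \ref{thm:sc}. The map $\varphi_0$ is an isometry, hence analytic, so Section \ref{sec:collar} applies. We use the data only near $\cR$, where the interior and complete scattering relations coincide.

\subsection{Travel times}

\begin{lm}\label{lm:time}
On a neighborhood of $\cR$ in $\partial TM$ we have $S_1=S_2$ and $\tau_1=\tau_2$.
\end{lm}
\begin{proof}
Work in a small connected neighborhood of $\xi_0\in\cR$. The analytic maps $S_j$ agree on its timelike vectors, hence on all of it. Let $\xi(\lambda)$ be a curve in this neighborhood, with base points $x(\lambda)$ and return points $y(\lambda)$, and put $e=g_j(\xi,\xi)$. The field $J=\partial_\lambda\gamma^j_\xi$ satisfies $\partial_s\,g_j(J,\dot\gamma^j_\xi)=e'/2$. Also $J(0)=x'$ and $J(\tau_j)=y'-\tau_j'S_j(\xi)$. Integrating in $s$ gives
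\[
e\tau_j'+\tfrac12e'\tau_j=g_j(y',S_j(\xi))-g_j(x',\xi).
\]
The right side does not depend on $j$. Hence $e\,(\tau_1-\tau_2)^2$ is constant, and the constant is $0$ because $e(\xi_0)=0$. Since $e\ne0$ on a dense set, $\tau_1=\tau_2$.
\end{proof}

\subsection{Tangential geodesics}
It remains to find one matched boundary component in each component of $M_1$. Convexity below refers to $g_1$.

\begin{lm}\label{lm:choose}
Over each component of $M_1$ there is $\xi_0\in G$ such that either $\xi_0$ is strictly convex, or $\xi_0$ is strictly concave and the next intersection of $\gamma^1_{\xi_0}$ with $\partial M$ is transversal.
\end{lm}
\begin{proof}
We may assume $M_1$ is connected. By non-trapping $\partial M\neq\emptyset$, and $G\ne\emptyset$ since $n\ge3$. The set $G_0=\{\xi\in G:\sff_1(\xi,\xi)=0\}$ has empty interior in $G$. Otherwise a short lightlike geodesic of $\partial M$ would be a geodesic of $\tM_1$, whereas these meet $\partial M$ at isolated times. So the analytic function defining $G_0$ vanishes to finite order at each point. Each point of $G_0$ is then a regular zero of one of its partial derivatives, and $G_0$ is covered by countably many hypersurfaces of $G$.

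The $\Phi_1$-orbits through $G_0$ therefore fill a set of Hausdorff dimension at most $\dim G$. The flow is not tangent to $G\setminus G_0$, because $\ddot r\neq0$ there. So the orbits through $G$ fill a set of dimension $\dim G+1$, and the orbit of some $\xi\in G$ avoids $G_0$.

Let $\xi_0$ be the last tangency with $\partial M$ on the maximal segment of $\xi$. If $\xi_0$ is not strictly convex, it is strictly concave. The segment then goes on past $\xi_0$, and its next boundary point is not a tangency.
\end{proof}

\begin{lm}\label{lm:glance}
The component $C$ of $\partial M$ at which $\xi_0$ is based is matched.
\end{lm}
\begin{proof}
Throughout, $\xi$ ranges over a small connected neighborhood of $\xi_0$ in $\partial TM$, outward pointing vectors included. The functions
\begin{equation}\label{eq:taylor}
s^{-1}r(\gamma^j_\xi(s))=dr(\xi)+\tfrac s2\Hess_jr(\xi,\xi)+O(s^2)
\end{equation}
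are analytic near $(\xi_0,0)$. For $j=1$ the implicit function theorem gives a unique small zero $s=\theta(\xi)$. It is analytic in $\xi$ and has the sign of $dr(\xi)\,\sff_1(\xi_0,\xi_0)$. Thus $\theta$ is the signed travel time of a short chord, which lies inside $M_1$ in the convex case and outside in the concave case. We claim that
\begin{equation}\label{eq:short}
\Phi_1^{\theta(\xi)}\xi=\Phi_2^{\theta(\xi)}\xi .
\end{equation}

\emph{Step 1: continuation of the data.}
On inward pointing vectors, $\tau_1$ agrees with a function $T$ that is analytic on the whole neighborhood. In the convex case, $T=\theta$. In the concave case, $T$ is given by the implicit function theorem at the next, transversal, intersection; there is no earlier return, since $\theta<0$ on inward pointing vectors.

By non-trapping, $\gamma^2_{\xi_0}(s_0)\notin M_2$ for some $s_0>0$. By Lemma \ref{lm:time}, $T(\xi)=\tau_2(\xi)<s_0$ for $\xi\in\cR$ near $\xi_0$. Such $\xi$ accumulate at $\xi_0$ by Lemma \ref{lm:generic}, so $T(\xi_0)\le s_0$. Therefore both sides of
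\begin{equation}\label{eq:long}
\Phi_1^{T(\xi)}\xi=\Phi_2^{T(\xi)}\xi
\end{equation}
are defined and analytic near $\xi_0$, as maps into $T\tM_2\supset\partial TM$. They agree on a nonempty open set by Lemma \ref{lm:time}. So \eqref{eq:long} holds for all $\xi$ near $\xi_0$.

\emph{Step 2: the short chords.}
In the convex case, \eqref{eq:long} is \eqref{eq:short}. In the concave case, put $\xi'=\Phi_1^{\theta(\xi)}\xi$. This vector lies in $\partial TM$ near $\xi_0$, and $T(\xi')=T(\xi)-\theta(\xi)$. Applying \eqref{eq:long} to $\xi$ and to $\xi'$ gives
\[
\Phi_2^{T(\xi)}\xi=\Phi_1^{T(\xi)}\xi=\Phi_1^{T(\xi')}\xi'=\Phi_2^{T(\xi')}\xi'.
\]
Flowing back by $\Phi_2^{-T(\xi')}$ yields \eqref{eq:short}.

\emph{Step 3: the metric.}
Let $v\in TC$ be timelike and close to $\xi_0$. Put $\kappa=\sff_1(v,v)\ne0$ and $\xi_s=v+\frac12\kappa s\,\partial_r$. By \eqref{eq:taylor}, $\theta(\xi_s)=s+O(s^2)$. By \eqref{eq:short},
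\[
c(s):=\gamma^1_{\xi_s}(\theta(\xi_s))=\gamma^2_{\xi_s}(\theta(\xi_s))
\]
is a curve in $C$, with $\dot c(0)=v$. Now \eqref{eq:taylor} for $j=2$ gives $\sff_2(v,v)=\kappa$. The short geodesics from $c(0)$ to $c(s)$ have length $\theta(\xi_s)\sqrt{-g_j(\xi_s,\xi_s)}$, which does not depend on $j$. Lemma \ref{lm:jet} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
Apply Proposition \ref{pp:extend}. Lemma \ref{lm:time} gives hypothesis (a), and Lemmas \ref{lm:choose} and \ref{lm:glance} give hypothesis (b).
\end{proof}

\end{document}
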